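\documentclass{amsart}

\usepackage[text={152mm,240mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{abstract}
For a cyclic subgroup $\Gamma\subset\SL_2(\C)$ and a regular parameter $\tau$,
the ideal classes of the quantization $O_\tau$ of $\C^2/\Gamma$ are parametrized
by quiver varieties. Chen, Eshmatov, Eshmatov and Futorny proved that for
$\Gamma\cong\Z_2$ the automorphisms of $O_\tau$ act transitively on each of
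these varieties. We give a short proof by linear algebra, which works for all
cyclic groups at once. It needs neither generators of the coordinate ring, nor
the symplectic structure, nor the connectedness of quiver varieties.
Its main step is an elementary proof of Shiota's lemma and of its analogue for
cyclic quivers.
\end{abstract}

\title[TRANSITIVITY ON CYCLIC QUIVER VARIETIES]
{AN ELEMENTARY PROOF OF TRANSITIVITY ON CYCLIC QUIVER VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a subgroup $\Gamma\cong\Z_m$ $(m\ge2)$ of diagonal matrices in $\SL_2(\C)$,
and an element $\tau=(\tau_0,\dots,\tau_{m-1})$ of $\C\Gamma\cong\C^m$.
Crawley-Boevey and Holland \cite{CBH} attached to these data the algebra
$$O_\tau:=e\,\big(\C\langle x,y\rangle\ast\Gamma/(xy-yx-\tau)\big)\,e\,,
\qquad e:=\frac1m\sum_{g\in\Gamma}g\,,$$
which deforms $\C[x,y]^\Gamma$. Let $G_\Gamma$ be the group of automorphisms of
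$O_\tau$ generated by the substitutions $(x,y)\mapsto(\lambda^{-1}x,\lambda y)$,
$\lambda\in\C^*$, and
\begin{equation}\label{triang}
(x,y)\mapsto(x+t\,y^{km-1},\,y)\,,\qquad (x,y)\mapsto(x,\,y+t\,x^{km-1})
\qquad(t\in\C,\ k\ge1).
\end{equation}
For $m=2$ this is the full automorphism group of $O_\tau$ (see \cite{BJ}).

As in \cite{CEEF}, the parameter $\tau$ is assumed to be \textit{regular}, that
is, to lie on no root hyperplane of the affine root system $\tilde A_{m-1}$.
By \cite{BGK} and \cite{E}, the isomorphism classes of right ideals of $O_\tau$
then correspond, $G_\Gamma$-equivariantly, to the points of the quiver varieties
$\M^\tau_\Gamma(\bn;\epsilon)$. Here $\bn=(n_0,\dots,n_{m-1})$ is a dimension
vector and $\epsilon\in\Z_m$ is the framed vertex. Our subject is the following
statement.

\begin{theorem}\label{main}
The group $G_\Gamma$ acts transitively on every nonempty variety
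$\M^\tau_\Gamma(\bn;\epsilon)$. So does its subgroup $G$ generated by
\eqref{triang}.
\end{theorem}

The model for this result is the theorem of Berest and Wilson \cite{BW1} on the
Calogero-Moser spaces, which is the case $m=1$. Their proof depends on a lemma
of Shiota from the theory of the KP hierarchy (see \cite{Sh},
\cite[Lemma 5.6]{W} and \cite[Lemma 10.3]{BW1}): if $[X,Y]+\mathrm{Id}$ has rank
one, then $X+p(Y)$ has distinct eigenvalues for some polynomial $p$. In
\cite{BW2} they single out this lemma as the one step that is not elementary
linear algebra. They also record Etingof's observation that transitivity can be
deduced instead from Poisson generators of the coordinate ring.

For $m=2$, Theorem~\ref{main} is due to Chen, Eshmatov, Eshmatov and Futorny
\cite[Theorem 1.1]{CEEF}. Starting from the description of ideals in \cite{E},
they find generators of the coordinate ring whose Hamiltonian flows lie in
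$G_\Gamma$. A criterion from \cite{AFKKZ} then shows that all orbits are open,
and Crawley-Boevey's irreducibility theorem \cite{CB} shows that there is only
one. The case $m\ge3$ was conjectured in \cite{CEEF} and proved by Chen,
Eshmatov, Eshmatov and Tikaradze \cite{CEET}. That proof also rests on
irreducibility and on the symplectic structure. In addition it uses reflection
functors, the identification of the coordinate ring with the center of a
Cherednik algebra \cite{EG}, and a theorem of Bezrukavnikov and Etingof
\cite{BE}. Applications to Picard groups and Morita equivalence, which we do not
discuss, can be found in \cite{CEEF2}.

The proof below works directly with the matrices $(X,Y,v,w)$ that represent a
point. Besides linear algebra, it uses only the continuity of roots, the
implicit function theorem, and the fact that the image of a dominant polynomial
map contains a nonempty Zariski open set. The connectedness of the varieties
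comes out as a consequence. The central step is a cyclic version of Shiota's
lemma.

\begin{theorem}\label{shiota}
Every $G$-orbit in $\M^\tau_\Gamma(n,\dots,n;0)$ contains a point $(X,Y,v,w)$
at which all eigenvalues of $X$ are simple.
\end{theorem}

The idea is as follows. A multiple eigenvalue of $X$ has a left eigenvector
$\xi$ and a right eigenvector $u$ with $\xi u=0$. If the perturbation $X+tB$
does not change the Jordan type, then $\xi Bu=0$. But a single commutator
identity shows that $\xi Bu\ne0$ for one of the perturbations provided by $G$
(Lemma~\ref{key}).

To our knowledge this argument is new, also for $m=1$. The remaining steps adapt
known ideas, and we prove them in full. The reduction to $\bn=(n,\dots,n)$ by
the reflection functors of \cite{CBH} is taken from \cite{CEET}. The passage
from Theorem~\ref{shiota} to Theorem~\ref{main} follows the plan of \cite{BW1},
and the points with simple spectrum have been described before in
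\cite{W,EG,CS}.

Section~\ref{sec2} contains the definitions and the reduction to
$\bn=(n,\dots,n)$. Theorem~\ref{shiota} is proved in Section~\ref{sec3}, and
Theorem~\ref{main} in Section~\ref{sec4}.

\section{Quiver varieties and reflections}\label{sec2}

\subsection{Generalities}
Vertices are numbered modulo $m$, and we shift the numbering so that
$\epsilon=0$. The positive roots of $\tilde A_{m-1}$ are the sums of consecutive
simple roots, so regularity means that
\begin{equation}\label{reg}
\tau_i+\tau_{i+1}+\dots+\tau_{i+r-1}\ne0\qquad\mbox{for all $i$ and all $r\ge1$.}
\end{equation}
In particular, $c:=\tau_0+\dots+\tau_{m-1}\ne0$.

Let $V=\bigoplus_iV_i$ with $\dim V_i=n_i$, and let $T$ act on $V_i$ by the
scalar $\tau_i$. We regard $V_i^*$ as the space of covectors on $V$ that vanish
on the other summands. A point of $\M^\tau(\bn):=\M^\tau_\Gamma(\bn;0)$ is a
quadruple $(X,Y,v,w)$, taken up to the action of $\prod_i\GL(V_i)$, such that
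$XV_i\subset V_{i-1}$, $YV_i\subset V_{i+1}$, $v\in V_0$, $w\in V_0^*$ and
\begin{equation}\label{mom}
XY-YX+T=vw\,.
\end{equation}
Up to the sign of $t$, the generators \eqref{triang} of $G$ act by
\begin{equation}\label{act}
(X,Y)\mapsto(X+t\,Y^{km-1},\,Y)\,,\qquad(X,Y)\mapsto(X,\,Y+t\,X^{km-1})\,,
\end{equation}
leaving $v$ and $w$ unchanged (see \cite[Section 3.2]{CEEF}).

The roles of $X$ and $Y$ are symmetric. Indeed, the substitution
$(X,Y)\mapsto(Y,-X)$, together with the renumbering $i\mapsto-i$, preserves
\eqref{reg} and \eqref{mom} and exchanges the two families in \eqref{act}.

Let $r=km$. The operator $\sum_{i+j=r-1}Y^iTY^j$ acts on $V_l$ as
$(\tau_l+\dots+\tau_{l+r-1})Y^{r-1}=kc\,Y^{r-1}$. Hence \eqref{mom} and the
Leibniz rule give
\begin{equation}\label{comm}
[X,Y^r]\;=\sum_{i+j=r-1}Y^iv\,wY^j\;-\;kc\,Y^{r-1}\,.
\end{equation}

By a \textit{word} we mean a product, possibly empty, of factors $X$ and $Y$.
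The next lemma is standard. It shows that the stability condition is automatic
and that $\prod_i\GL(V_i)$ acts freely, so our points are exactly those of the
GIT quotient used in \cite{CEEF}.

\begin{lemma}\label{simple}
As $W$ runs over all words, the vectors $Wv$ span $V$ and the covectors $wW$
span $V^*$.
\end{lemma}

\begin{proof}
If not, pass to the quotient of $V$ by the span of the $Wv$, or to the common
kernel of the $wW$. We get a nonzero graded space on which $[X,Y]=-T$. There
\eqref{comm} gives $[XY,Y^{km}]=-kc\,Y^{km}$, so all positive powers of $Y^m$
have trace zero. Thus $Y$ is nilpotent, and by symmetry so is $X$. Take a vector
$u\ne0$ of some degree $i$ with $Xu=0$, and the least $r$ with $Y^ru=0$. Then
$$0=[X,Y^r]\,u=-(\tau_i+\dots+\tau_{i+r-1})\,Y^{r-1}u\,,$$
which contradicts \eqref{reg}.
\end{proof}

\subsection{Reduction to equal dimensions}
We recall the reflection of \cite{CBH} at a vertex $i$. Form the external direct
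sum $U:=V_{i-1}\oplus V_{i+1}\oplus\C^{\delta_{i0}}$, and collect the maps that
leave or enter $V_i$ into
$$\alpha:=\begin{pmatrix}X\\Y\\w\end{pmatrix}:V_i\to U\,,\qquad
\beta:=\begin{pmatrix}Y&-X&v\end{pmatrix}:U\to V_i\,.$$
The last entries are present only for $i=0$. On $V_i$, equation \eqref{mom} says
that $\beta\alpha=\tau_i$. As $\tau_i\neq0$, the operator $A:=\alpha\beta$ is
$\tau_i$ times a projector of rank $n_i$. It determines $(V_i,\alpha,\beta)$ up
to isomorphism, because $\alpha$ identifies $V_i$ with the image of $A$.

Now $A':=A-\tau_i$ is $-\tau_i$ times the complementary projector. Factor it as
$A'=\alpha'\beta'$ through its image $V_i'$, so that $\beta'\alpha'=-\tau_i$, and
replace $(V_i,\alpha,\beta)$ by $(V_i',\alpha',\beta')$. At the other vertices,
\eqref{mom} involves $\alpha$ and $\beta$ only through the first two diagonal
blocks of $A$, namely $XY$ on $V_{i-1}$ and $-YX$ on $V_{i+1}$. Both are lowered
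by $\tau_i$. We therefore obtain a point of $\M^{\tau'}(\bn')$, where
$$n_i'=n_{i-1}+n_{i+1}+\delta_{i0}-n_i\,,\qquad\tau_i'=-\tau_i\,,\qquad
\tau'_{i\pm1}=\tau_{i\pm1}+\tau_i\,,$$
and the other coordinates are unchanged. (For $m=2$ read
$\tau_{i+1}'=\tau_{i+1}+2\tau_i$.) The parameter $\tau'$ is regular, since
$\tau\mapsto\tau'$ is a simple reflection and permutes the root hyperplanes.

\begin{lemma}[cf.\ \cite{CEET}]\label{refl}
The map $\M^\tau(\bn)\to\M^{\tau'}(\bn')$ is a $G$-equivariant bijection.
\end{lemma}

\begin{proof}
A second reflection at $i$ returns $A'+\tau_i=A$, so the map is bijective.

Let $N$ be the operator on $U$ whose only nonzero block is
$Y^{km-2}:V_{i+1}\to V_{i-1}$, from the second summand to the first. The
transformation $X\mapsto X+tY^{km-1}$ replaces $\alpha$ by $(1+tN)\alpha$ and
$\beta$ by $\beta(1-tN)$. Since $N^2=0$, it conjugates $A$ by $1+tN$, and
conjugation commutes with subtracting $\tau_i$. It also adds $tY^{km-1}$ to the
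blocks of $X$ that do not involve $V_i$. All powers of $Y$ used here begin and
end at vertices other than $i$, so they pass through $V_i$ only by way of
$Y^2:V_{i-1}\to V_{i+1}$. This map is an off-diagonal block of $A$, and hence is
the same for $A'$. So the transformation commutes with the reflection. For the
second family in \eqref{act}, use the block $X^{km-2}:V_{i-1}\to V_{i+1}$ in the
same way.
\end{proof}

\begin{proposition}\label{reduce}
It suffices to prove Theorem~\ref{main} for $\bn=(n,\dots,n)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{refl} as long as some reflection lowers $\dim V$. At the end
$n_{i-1}+n_{i+1}+\delta_{i0}\ge2n_i$ for all $i$. In terms of the integers
$d_i:=n_{i+1}-n_i$, this reads $d_0\le d_1\le\dots\le d_{m-1}\le d_0+1$. The
$d_i$ have sum zero. If they were not all zero, we would have $d_0\le-1$ and
$d_{m-1}\ge1$, which is impossible.
\end{proof}

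From now on $\bn=(n,\dots,n)$. We may assume $n\ge1$, since for $n=0$ there is
only one point.

\section{Points with simple spectrum}\label{sec3}

\subsection{A lemma on eigenvectors}

\begin{lemma}\label{key}
Let $(X,Y,v,w)\in\M^\tau(\bn)$, and let $\xi\in V^*$ and $u\in V$ be nonzero
with $\xi X=\lambda\xi$ and $Xu=\lambda u$. If $\lambda=0$, assume also that
$\xi\in V_l^*$ and $u\in V_{l+1}$ for some $l$. Then
$$\xi\,(Y+sX^{m-1})^{km-1}\,u\ne0\qquad\mbox{for some $s\in\C$ and $k\ge1$.}$$
\end{lemma}

\begin{proof}
Let $a$ be the least number of letters $Y$ in a word $W$ with $\xi Wv\ne0$, and
let $b$ be the least number of letters $Y$ in a word $W$ with $wWu\ne0$. Both
exist by Lemma~\ref{simple}. Suppose that the word $W_1XYW_2$ has $a$ letters
$Y$. The vector $W_2v$ lies in some $V_j$, so by \eqref{mom} and the minimality
of $a$,
$$\xi W_1[X,Y]W_2v=(\xi W_1v)(wW_2v)-\tau_j\,\xi W_1W_2v=0\,.$$
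Thus, if $W$ has $a$ letters $Y$ and $d$ letters $X$, we may move every $X$ to
the left and get $\xi Wv=\lambda^d\,\xi Y^av$. In particular $\xi Y^av\ne0$. In
the same way $wWu=\lambda^d\,wY^bu$ if $W$ has $b$ letters $Y$ and $d$ letters
$X$, and $wY^bu\ne0$.

Put $Z:=Y+sX^{m-1}$ and $\mu:=\lambda^{m-1}$, and expand the powers of $Z$. We
find that $\xi Z^iv=0$ for $i<a$, that $wZ^ju=0$ for $j<b$, and that otherwise
\begin{equation}\label{lead}
\xi Z^iv=\binom ia\mu^{i-a}(\xi Y^av)\,s^{i-a}+\cdots,\qquad
wZ^ju=\binom jb\mu^{j-b}(wY^bu)\,s^{j-b}+\cdots,
\end{equation}
where the dots stand for lower powers of $s$, and $0^0=1$.

Choose $r=km$ so that $h:=r-1-a-b$ satisfies $h\ge0$ and $\mu^h\ne0$. If
$\lambda\ne0$, any large $k$ will do. If $\lambda=0$, then $\xi Y^av\ne0$ and
$wY^bu\ne0$ force $a\equiv l$ and $l+1+b\equiv0$ modulo $m$, so we can take
$r=a+b+1$.

The quadruple $(X,Z,v,w)$ satisfies \eqref{mom}, and hence \eqref{comm}.
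Moreover $\xi[X,Z^r]u=0$, because $\xi$ and $u$ have the same eigenvalue.
Therefore
$$kc\;\xi Z^{r-1}u\;=\sum_{i+j=r-1}(\xi Z^iv)(wZ^ju)\,.$$
By \eqref{lead}, the coefficient of $s^h$ on the right is
$$\mu^h\,(\xi Y^av)(wY^bu)\sum_{i+j=r-1}\binom ia\binom jb\;\ne\;0\,.$$
So $\xi Z^{r-1}u$ is a nonzero polynomial in $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{shiota}}
In the given orbit, consider the points at which $X$ has the largest number of
distinct eigenvalues. Among them choose one at which the sum of the dimensions
of the eigenspaces of $X$ is smallest. Suppose that this $X$ has a multiple
eigenvalue $\lambda$.

There are $\xi$ and $u$ as in Lemma~\ref{key} with $\xi u=0$. Indeed, if
$\lambda\ne0$, take any left eigenvector $\xi$ for $\lambda$. The hyperplane
$\Ker\xi$ is $X$-invariant, and since $\lambda$ is multiple, it contains an
eigenvector $u$ for $\lambda$. If $\lambda=0$, one of the square blocks
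$X:V_{l+1}\to V_l$ is singular. Take $u\in V_{l+1}$ in its kernel and
$\xi\in V_l^*$ vanishing on its image.

Lemma~\ref{key} gives $B=(Y+sX^{m-1})^{km-1}$ with $\xi Bu\ne0$. Put
$X_t:=X+tB$. By \eqref{act}, the point $(X_t,\,Y+sX^{m-1},v,w)$ lies in our
orbit for every $t$.

Let $\nu$ be an eigenvalue of $X$, of multiplicity $d$. For small $t$, the $d$
eigenvalues of $X_t$ near $\nu$ coincide, since otherwise $X_t$ would have more
distinct eigenvalues than $X$. Their common value $\nu(t)$ is a simple root of
the $(d-1)$-st derivative of the characteristic polynomial of $X_t$, so it is
holomorphic in $t$. By semicontinuity of the rank,
$\dim\Ker(X_t-\nu(t))\le\dim\Ker(X-\nu)$ for small $t$. By the choice of our
point, equality holds for every $\nu$.

In particular $X_t-\lambda(t)$ has constant rank near $t=0$. Hence there is a
holomorphic family $u(t)$ with $u(0)=u$ and $X_tu(t)=\lambda(t)u(t)$.
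Differentiating at $t=0$ gives
$$Bu+(X-\lambda)\,u'(0)=\lambda'(0)\,u\,.$$
Applying $\xi$, we get $\xi Bu=\lambda'(0)\,\xi u=0$, a contradiction. \qed

\section{Transitivity of the action}\label{sec4}

Write $\chi_X(z):=\det(z-X)$, and let $\zeta$ be a primitive $m$-th root of
unity. Rescaling each $V_i$ by $\zeta^{-i}$ conjugates $X$ to $\zeta X$ and $Y$
to $\zeta^{-1}Y$. Since $\dim V=mn$, it follows that $\chi_X$ and $\chi_Y$ belong
to the affine space $\mathcal P\cong\C^n$ of monic polynomials of degree $n$ in
$z^m$. If such a polynomial has simple roots, then none of them is zero.

\begin{lemma}\label{fibre}
Let $(X,Y,v,w)$ and $(X',Y',v',w')$ be points of $\M^\tau(\bn)$. If
$\chi_X=\chi_{X'}$ and this polynomial has simple roots, then the two points lie
in the same $G$-orbit.
\end{lemma}

\begin{proof}
Let $\xi=\sum\xi_i$ and $u=\sum u_i$, with $\xi_i\in V_i^*$ and $u_i\in V_i$, be
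left and right eigenvectors for an eigenvalue $\lambda$ of $X$. As $\lambda$ is
simple, we may assume $\xi u=1$. We have
$\lambda\,\xi_iu_i=\xi_iXu_{i+1}=\lambda\,\xi_{i+1}u_{i+1}$ and $\lambda\neq0$,
so $\xi_iu_i=1/m$ for all $i$. Since $\xi[X,Y]u=0$, equation \eqref{mom} gives
\begin{equation}\label{vw}
(\xi v)(wu)=\xi Tu=c/m\ne0\,.
\end{equation}
Thus $v$ has a nonzero component along every eigenvector of $X$, and the
homogeneous vectors $X^jv$, $0\le j<mn$, form a basis of $V$. The same holds for
the second point. The change of basis $X^jv\mapsto(X')^jv'$ lies in
$\prod_i\GL(V_i)$, and it takes $(X,v)$ to $(X',v')$ because $\chi_X=\chi_{X'}$.

So we may assume $X=X'$ and $v=v'$. Then $w=w'$ by \eqref{vw}. By \eqref{mom},
$Y'-Y$ commutes with $X$, and is therefore a polynomial in $X$. Taking the
component that maps each $V_i$ to $V_{i+1}$, we get
$Y'=Y+\sum_kt_kX^{km-1}$, as required.
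\end{proof}

The last lemma is a weak cyclic form of Friedland's theorem \cite{F} on matrices
with prescribed off-diagonal entries.

\begin{lemma}\label{dense}
On any $G$-orbit in $\M^\tau(\bn)$, the values of $\chi_X$ cover a nonempty
Zariski open subset of $\mathcal P$.
\end{lemma}

\begin{proof}
By Theorem~\ref{shiota} and symmetry, the orbit contains a point with
$\chi_Y=\prod_{l=1}^n(z^m-y_l^m)$, where the $y_l^m$ are distinct and nonzero.
For $t\in\C^n$ put $q_t(z):=\sum_{k=1}^nt_kz^{km-1}$. For $1\le j\le n$, let
$f_j(t)$ be the coefficient of $z^{m(n-j)}$ in $\chi_{X+q_t(Y)}$, and let
$g_j(t)$ be the same coefficient in
$$\chi_{q_t(Y)}=\prod_{l=1}^n\big(z^m-q_t(y_l)^m\big)\,.$$
By interpolation the numbers $q_t(y_l)$ can be prescribed arbitrarily. Hence
$(g_1,\dots,g_n)$ maps $\C^n$ onto $\C^n$, and the $g_j$ are algebraically
independent. Now $g_j$ is homogeneous of degree $mj$, while $f_j-g_j$ has lower
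degree. So the $f_j$ are algebraically independent too: the terms of highest
weighted degree in a relation among them would give a relation among the $g_j$.
Thus the map $t\mapsto\chi_{X+q_t(Y)}$ is dominant, and its image contains a
nonempty Zariski open subset of $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduce} we may take $\bn=(n,\dots,n)$. Given two $G$-orbits,
Lemma~\ref{dense} provides two nonempty Zariski open subsets of
$\mathcal P\cong\C^n$. Their intersection contains a polynomial with simple
roots. By Lemma~\ref{fibre}, the two orbits coincide.
\end{proof}

Each transformation \eqref{act} is joined to the identity by letting $t$ tend to
$0$. So we recover the connectedness that the earlier proofs take from
\cite{CB}.

\begin{corollary}
Every nonempty variety $\M^\tau_\Gamma(\bn;\epsilon)$ is connected.
\end{corollary}

\begin{remark}
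$\mathbf{1.}$ The argument also covers $m=1$, and then proves Shiota's lemma and
the Berest-Wilson theorem. No reflections are needed in that case. The
eigenvalue $0$ is treated like any other, because $X^{m-1}=\mathrm{Id}$, the
operator $T$ is scalar, and $q_t$ is an arbitrary polynomial of degree less
than $n$.

$\mathbf{2.}$ Regularity cannot be omitted from Theorem~\ref{main}. For $m=2$,
$\tau=(1,0)$, $\bn=(1,1)$ and $\epsilon=0$, the points with $XV_1=YV_1=0$ form a
nonempty proper invariant subset.
\end{remark}

\end{document}
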